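\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Boundary curvature and minimizers in Hardy--Sobolev and Caffarelli--Kohn--Nirenberg inequalities\\ with the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract.} We show, for every $p>1$, that negative mean curvature of the boundary at the singular point yields a minimizer in the Hardy--Sobolev and Caffarelli--Kohn--Nirenberg inequalities. For flatter boundaries we obtain a sharp integral condition.

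\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35J92, 35A23, 35B33, 35B45}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $0\in\partial\Omega$. We ask whether the best constant $\mathcal S(\Omega)$ in the Caffarelli--Kohn--Nirenberg inequality \cite{CKN}
\begin{equation}\label{ckn}
\mathcal S(\Omega)\,\||x|^{-b}u\|_{L_q(\Omega)}^p\le\||x|^{-a}\nabla u\|_{L_p(\Omega)}^p,\qquad u\in\mathcal D(\Omega),
\end{equation}
is attained. Here $\mathcal D(\Omega)$ is the completion of $C_0^\infty(\Omega)$ in the norm on the right, and throughout
\begin{equation}\label{par}
1<p<q<p^*,\qquad \gamma:=\frac{n-p}{p}-a>0,\qquad b=\frac nq-\gamma,
\end{equation}
with $p^*=\frac{np}{n-p}$ for $p<n$ and $p^*=\infty$ otherwise. For $a=0$ this is the Hardy--Sobolev inequality. The endpoints $q=p$ and $q=p^*$ are not considered here.

The following is known about a singularity on the boundary.
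\begin{itemize}
\item For $a=0$ the best constant in a cone \emph{is attained}; see \cite{Egn} for $p=2$ and \cite{Naz} for general $p$.
\item For $p=2$, $a=0$, the constant in a bounded domain \emph{is attained} if the principal curvatures at the origin are negative \cite{GK}, and more generally if the mean curvature $H(0)$ is negative \cite{GR}. In \cite{DN} it is enough that the boundary be concave on average, with a regularly varying profile of order less than $n+1$.
\item For $p=2$, $n\ge3$ and general $a$, the condition $H(0)<0$ is again \emph{sufficient} \cite{CL}. There are related theorems for a Hardy potential \cite{GR2}, for two power nonlinearities \cite{LL,HL}, and for the spectral fractional Laplacian \cite{U}.
\end{itemize}
All these curvature theorems concern linear operators. They rely on the decay of the half-space solution, which is usually found from a Kelvin transform or a Green function. For $p\ne2$ these tools are missing in general and the decay rate is not explicit. It is then unclear whether the curvature outweighs the error made in localizing the half-space solution. To our knowledge the question has remained open for $p\neq2$, even when $a=0$.

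\medskip
We answer it in the whole range (\ref{par}). Let $\Omega$ be given near the origin by $x_n>F(x')$. In Sec.~3 we define an exponent $\kappa=\kappa(n,p,a)$, the rate of energy decay of a singular solution in the half-space, and prove that $\kappa>1$. Our results are as follows.
\begin{itemize}
\item If $F\in C^2$ and $H(0)<0$, then $\mathcal S(\Omega)$ \emph{is attained}. No restriction on $n\ge2$ or $p>1$ is needed beyond (\ref{par}) (Corollary \ref{cor1}).
\item More generally, let $F\in C^1$ have spherical means $f(\rho)\le0$ and satisfy the oscillation condition (\ref{osc}). Then $\mathcal S(\Omega)$ \emph{is attained} if $\int_0|f(\rho)|\rho^{-\kappa-2}d\rho=\infty$ (Theorem \ref{main}).
\item The integral condition \emph{is sharp} (Theorem \ref{non}, Corollary \ref{cor2}). For example, the profile $F=-|x'|^\alpha$, $\alpha>1$, forces a minimizer in every bounded domain if and only if $\alpha\le\kappa+1$.
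\end{itemize}

We take the main idea from Ustinov \cite{U}, who develops the scheme of \cite{DN}. One transplants the unknown half-space minimizer to $\Omega$ by flattening the boundary. Integration by parts then turns the leading correction into a boundary integral whose sign is that of $f$. Three further ingredients make this work for $p\neq2$. A separable singular solution $\Psi$ replaces the Green function, and concave functions of $\Psi$ serve as barriers. The bound $\kappa>1$ shows that the curvature term dominates. Finally, we flatten only within a cone around the tangent plane, so the precise behaviour of the minimizer at the origin is never needed.

Sec.~2 contains local estimates and a variational identity. Sec.~3 constructs $\Psi$, and Sec.~4 proves the non-existence theorem. Secs.~5 and~6 treat attainability in $\R^n_+$ and in $\Omega$. Two estimates used there are proved in Secs.~7 and~8.

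\textbf{Notation}: $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, $B_r=\{|x|<r\}$, $B_r^+=B_r\cap\R^n_+$, and $\nu$ is the outer normal. We fix a smooth function $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Positive constants $c,C$ depend on $n,p,q,a$, and from Sec.~5 on also on a fixed half-space minimizer. We write $A\asymp B$ for $cB\le A\le CB$.

\section{Preliminaries}
For an open set $G\subset\R^n\setminus\{0\}$ and $u\in\mathcal D(G)$, extended by zero, put
\[
\mathcal E[u]=\int|x|^{-ap}|\nabla u|^pdx,\qquad \mathcal N[u]=\int|x|^{-bq}|u|^qdx,\qquad \mathcal I[u]=\frac{\mathcal E[u]}{\mathcal N[u]^{p/q}}.
\]
Then $\mathcal S(G)=\inf\mathcal I$ is positive by \cite{CKN}, and the Hardy inequality
\begin{equation}\label{hardy}
\gamma^p\int|x|^{-(a+1)p}|u|^pdx\le\mathcal E[u]
\end{equation}
holds. Since $(a+1)p=n-\gamma p$ and $bq=n-\gamma q$, the dilations $u\mapsto r^\gamma u(r\,\cdot)$ preserve $\mathcal E$ and $\mathcal N$. We call a minimizer \textbf{normalized} if $u\ge0$ and $\mathcal N[u]=1$. Any minimizer can be replaced by a normalized one, which solves
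\begin{equation}\label{EL}
Lu:=-\Div\bigl(|x|^{-ap}|\nabla u|^{p-2}\nabla u\bigr)=\mathcal S(G)\,|x|^{-bq}u^{q-1}\quad\text{in }G.
\end{equation}

We often use the weak \textbf{comparison principle}. If $u,v\in C^1(G)$, $Lu\le Lv$ in $G$, and $\limsup(u-v)\le0$ on $\partial G$ and at infinity, then $u\le v$. To see this, test with $(u-v-\eta)_+$ for $\eta>0$. We also need the following standard facts.

\begin{prop}[\cite{Ser,Tru,Lie}]\label{reg}
Let $B$ be a ball such that the doubled ball $2B$ lies in a fixed compact subset of $\R^n\setminus\{0\}$. Let $u\ge0$ be a $W^1_p$ solution of $Lu=Vu^{p-1}$ in $G\cap2B$ that vanishes on $\partial G\cap2B$.
\begin{enumerate}
\item If $V\in L_s$ with $s>\max(1,n/p)$, then $\sup_Bu\le C\bigl(\int_{2B}u^t\bigr)^{1/t}$ for every $t>0$.
\item If $V\in L_\infty$ and $2B\subset G$, then $\sup_Bu\le C\inf_Bu$, uniformly in the radius of $B$.
\item If $V\in L_\infty$ and $\partial G\in C^2$, then $u\in C^1(\overline{G\cap B})$ and $\sup_{G\cap B}|\nabla u|\le C\sup_{2B}u$.
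\end{enumerate}
Here the constants also depend on a bound for the norm of $V$. In 1 and 3 they depend on the radius, in 1 on $s,t$, and in 3 on the $C^2$ bounds for $\partial G$.
\end{prop}

Fix a smooth bounded convex domain $D$ with $B_{20}^+\subset D\subset\R^n_+$. Let $F_0\le0$ be supported in $\{|x'|\le2\}$, with $F_0(0)=0$ and $\|F_0\|_{C^2}$ below a small fixed constant. Put
\[
D[F_0]=D\cup\{x:\ F_0(x')<x_n\le0\}.
\]
A \textbf{model domain} is either $G=\R^n_+$, with $r_G=\infty$, or $G=D[F_0]$, with $r_G=2$. For a normalized minimizer $u$ in a model domain we write
\[
m(r)=u(re_n),\qquad h(r)=(r^\gamma m(r))^p,\qquad \sigma(x)=|x|^{-ap}|\nabla u|^p+|x|^{-bq}u^q.
\]

\begin{lemma}\label{loc}
The function $u$ is positive in $G$ and belongs to $C^1(\overline G\setminus\{0\})$. With constants independent of $F_0$, the following hold.
\begin{enumerate}
\item $|x|^\gamma u(x)\le C$, and $|x|^\gamma u(x)\to0$ as $|x|\to\infty$.
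\item For $0<r\le r_G$ and $x\in\overline G$ with $r/3\le|x|\le3r$,
\begin{equation}\label{two}
u(x)\asymp m(r)\frac{\dist(x,\partial G)}r,\qquad|\nabla u(x)|\le C\frac{m(r)}r,\qquad \sigma(x)\le Ch(r)r^{-n}.
\end{equation}
Moreover, $\int_0^{r_G}h(r)\,dr/r\le C$.
\item If $G=D[F_0]$, then $|\nabla u|\ge c\,m(1)$ on $\partial D\cap\{x_n>0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By dilation we may work at the scale $r=1$. Write (\ref{EL}) as $Lu=Vu^{p-1}$. Since $\mathcal S(G)\le\mathcal S(D)$, the potential $V$ is bounded in $L_s$ on annuli, with $s=q/(q-p)>\max(1,n/p)$. Part 1 of Proposition \ref{reg} with $t=q$ gives statement 1. Hence $V$ is bounded on annuli, and parts 2 and 3 give positivity and regularity.

A chain of Harnack inequalities gives $u(x)\le Cm(1)\dist(x,\partial G)^{-K}$ for $1/9<|x|<9$, with a fixed $K$. Part 1 with $t<1/K$ then yields $u\le Cm(1)$ for $1/6<|x|<6$. Now part 3 gives the upper bounds in (\ref{two}); for $\sigma$ we also use $h\le C$.

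For the lower bound, take an interior tangent ball with centre $z$ and a fixed small radius $\rho$. On the concentric ball of radius $\rho/2$ we have $u\ge c\,m(1)$ by the Harnack inequality. For large $k$ the Hopf barrier $w=e^{-k|x-z|^2}-e^{-k\rho^2}$ satisfies $Lw\le0$ in $\rho/2<|x-z|<\rho$. Thus $u\ge c\,m(1)w$ there. This proves the lower bound in (\ref{two}), and statement 3 follows in the same way. The lower bound and (\ref{hardy}) give the estimate for $\int h\,dr/r$.
\end{proof}

For a vector field $X\in C^1(\overline G\setminus\{0\})$ put $\vartheta_X=|X|/|x|+|DX|$. Suppose that $\sup\vartheta_X$ is small and $\Theta=\mathrm{id}+X$ is injective. Then
\[
\mathcal E[u\circ\Theta^{-1}]=\int_G|x+X|^{-ap}\,\bigl|(I+DX)^{-T}\nabla u\bigr|^p\det(I+DX)\,dx,
\]
and there is a similar formula for $\mathcal N$. After division by $|x|^{-ap}|\nabla u|^p$, the integrand is a smooth function of $(X/|x|,DX)$ near zero, uniformly in the directions of $x$ and $\nabla u$. This is true for $p<2$ as well. Therefore
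\begin{equation}\label{taylor}
\mathcal E[u\circ\Theta^{-1}]=\mathcal S(G)+\mathcal E_1[X]+O(Z),\qquad \mathcal N[u\circ\Theta^{-1}]=1+\mathcal N_1[X]+O(Z),
\end{equation}
where $Z=\int_G\vartheta_X^2\sigma\,dx$ and
\begin{align*}
\mathcal E_1[X]&=\int_G|x|^{-ap}\Bigl(|\nabla u|^p\Bigl(\Div X-ap\frac{x\cdot X}{|x|^2}\Bigr)-p|\nabla u|^{p-2}\langle DX\,\nabla u,\nabla u\rangle\Bigr)dx,\\
\mathcal N_1[X]&=\int_G|x|^{-bq}u^q\Bigl(\Div X-bq\frac{x\cdot X}{|x|^2}\Bigr)dx.
\end{align*}
The next lemma is the Pucci--Serrin identity \cite{PS}. For minimizers it needs only $C^1$ regularity.

\begin{lemma}\label{had}
If $\vartheta_X$ is bounded, then
\begin{equation}\label{hadamard}
\mathcal P[X]:=\mathcal E_1[X]-\frac pq\,\mathcal S(G)\,\mathcal N_1[X]=-(p-1)\int_{\partial G}|x|^{-ap}|\nabla u|^p\,X\cdot\nu\,dS.
\end{equation}
\end{lemma}
\begin{proof}
If $X$ has compact support in $G$, then $\mathcal P[X]=0$ by minimality and (\ref{taylor}) applied to $tX$, $t\to0$.

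Next let $X$ have compact support in $\overline G\setminus\{0\}$, and put $\eta_k=1-\varphi(k\dist(\cdot,\partial G))$. Then $0=\mathcal P[\eta_kX]=\mathcal P[X]+o(1)+\int\langle T\nabla\eta_k,X\rangle\,dx$, where
\[
T=\Bigl(|x|^{-ap}|\nabla u|^p-\frac pq\mathcal S(G)|x|^{-bq}u^q\Bigr)I-p|x|^{-ap}|\nabla u|^{p-2}\nabla u\otimes\nabla u .
\]
This matrix is continuous up to the boundary, so the last integral tends to $-\int_{\partial G}\langle T\nu,X\rangle\,dS$. On $\partial G$ we have $T\nu=(1-p)|x|^{-ap}|\nabla u|^p\nu$, and (\ref{hadamard}) follows.

In general, multiply $X$ by $(1-\varphi(k|x|))\varphi(|x|/k)$ and let $k\to\infty$. Dominated convergence applies on the left because $\sigma\in L_1$. It applies on the right by (\ref{two}) and $\int h\,dr/r<\infty$.
\end{proof}

\section{The singular solution in $\R^n_+$}
Separable $p$-harmonic functions in cones go back to \cite{Krol,Tol}; see also \cite{PV}. Since our operator has a weight, we include a construction. Let $r=|y|$, let $\theta$ be the angle between $y$ and $e_n$, and put $\lambda(t)=(p-1)t-\gamma p$. For $v=r^{-t}\omega(\theta)$ and $M=t^2\omega^2+\omega'^2$,
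\begin{equation}\label{sep}
r^{(a+1)p+t(p-1)}Lv=-\frac{\bigl(\sin^{n-2}\theta\,M^{\frac{p-2}2}\omega'\bigr)'}{\sin^{n-2}\theta}-t\lambda(t)M^{\frac{p-2}2}\omega.
\end{equation}

\begin{lemma}\label{psi}
There are $\beta>\frac{\gamma p}{p-1}$ and $\Psi=r^{-\beta}\omega(\theta)$, of class $C^1$ in $\overline{\R^n_+}\setminus\{0\}$, such that $\max\omega=\omega(0)=1$ and
\[
L\Psi=0\ \text{ in }\R^n_+,\qquad\Psi\asymp y_n|y|^{-\beta-1},\qquad|\nabla\Psi|\asymp|y|^{-\beta-1}.
\]
\end{lemma}
\begin{proof}
Put $\omega=A\cos\psi$ and $\omega'=-tA\sin\psi$ with $A>0$. The equation $Lv=0$ becomes
\[
(p-1)\frac{A'}A\sin\psi+\psi'\cos\psi=\lambda\cos\psi-(n-2)\cot\theta\sin\psi,\qquad
\frac{A'}A\cos\psi-\psi'\sin\psi=-t\sin\psi.
\]
This linear system for $(A'/A,\psi')$ is uniformly nondegenerate, and it gives
\begin{equation}\label{ode}
\psi'=\frac{\lambda\cos^2\psi+(p-1)t\sin^2\psi-(n-2)\cot\theta\sin\psi\cos\psi}{\cos^2\psi+(p-1)\sin^2\psi}.
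\end{equation}
With $\psi=\theta z$, equation (\ref{ode}) reads $(\theta^{n-1}z)'=\theta^{n-2}(\lambda+\theta^2K(\theta,z,t))$ with a smooth $K$. By contraction it has a unique bounded solution near $\theta=0$, and $z(0)=\lambda/(n-1)$. The resulting $\psi$ extends to $[0,\pi/2]$ and depends continuously on $t$.

If $\lambda(t)=0$, then $\psi\equiv0$. If $\lambda(t)>0$, then $\psi>0$ for $\theta>0$, because $\psi'=\lambda$ wherever $\psi=0$. The level $\pi/2$ is crossed only upwards, because $\psi'=t$ there. For large $t$ we have $\psi'\ge ct-C\psi/\theta$ as long as $\psi\le\pi/2$, hence $\psi\ge ct\theta/(C+1)$. Thus $\psi(\pi/2)>\pi/2$ for large $t$.

Consequently $\psi(\pi/2)=\pi/2$ for some $t=\beta$ with $\lambda(\beta)>0$. For this value, $0<\psi<\pi/2$ on $(0,\pi/2)$ and $\psi'(\pi/2)>0$, so $\cos\psi\asymp\cos\theta$. The quotient $A'/A$ is bounded, so $A\asymp1$ if we take $A(0)=1$. Finally, $\omega$ decreases, $|\nabla\Psi|=\beta Ar^{-\beta-1}$, and $\omega'(0)=0$. The last fact makes $\Psi$ a $C^1$ weak solution across the axis.
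\end{proof}

By comparison in $\R^n_+\setminus \overline{B_1}$ the exponent $\beta$ is unique. We define
\begin{equation}\label{kappa}
\kappa=p(\beta-\gamma),\qquad\text{so that}\qquad|y|^{-ap}|\nabla\Psi|^p\asymp|y|^{-n-\kappa}.
\end{equation}

\begin{lemma}\label{k1}
We have $\kappa>1$ for all parameters in (\ref{par}).
\end{lemma}
\begin{proof}
Lemma \ref{psi} gives $\kappa>\gamma p/(p-1)$, which suffices if $\gamma\ge(p-1)/p$.

Otherwise $t_0=\gamma+1/p$ lies in $(1/p,1)$, and $\lambda(t_0)=1-t_0$. Take $v=r^{-t}\cos\theta$ with $t<1$. By (\ref{sep}), $Lv$ has the sign of
\[
n-1+(p-2)(1-t^2)\xi-t\lambda(t),\qquad\xi=\frac{\sin^2\theta}{\sin^2\theta+t^2\cos^2\theta}\in[0,1].
\]
Let $t=t_0$. For $p\ge2$ this expression is at least $1-t_0(1-t_0)>0$. For $p<2$ we have $t_0>1/2$, and the expression is at least
\[
1-(1-t_0^2)-t_0(1-t_0)=t_0(2t_0-1)>0.
\]
Hence $Lv\ge0$ also for some $t>t_0$. Comparison gives $\Psi\le Cv$ for $|y|\ge1$. Therefore $\beta\ge t>t_0$, that is, $\kappa>1$.
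\end{proof}

\begin{remark}
For $p=2$ we have $\omega=\cos\theta$ and $\kappa=2\sqrt{\gamma^2+n-1}$. This equals $n$ when $a=0$. Explicit bounds on $\beta$ for the unweighted $p$-Laplacian can be found in \cite{BGV}.
\end{remark}

\section{Non-existence results}
\begin{theorem}\label{non}
Let $F$ be of class $C^2$ near the origin, with $F\le0$ and $F(0)=0$, and suppose that
\begin{equation}\label{conv}
\int_{|x'|<r_0}\frac{|x'\cdot\nabla F-F|}{|x'|^{n+\kappa}}\,dx'<\infty .
\end{equation}
Then there is a bounded $C^2$ domain $\Omega$, equal to $\{x_n>F(x')\}$ near the origin, for which $\mathcal S(\Omega)$ is not attained.
\end{theorem}
\begin{proof}
Put $F_\delta(x')=\delta^{-1}F(\delta x')\varphi(|x'|)$. Since $\nabla F(0)=0$, we have $\|F_\delta\|_{C^2}=O(\delta)$. So $G=D[F_\delta]$ is a model domain for small $\delta$. The domain $\Omega=\delta G$ has the required shape near the origin. Suppose that $G$ has a normalized minimizer $u$.

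We first show that, uniformly in $\delta$,
\begin{equation}\label{back}
m(r)\le Cr^{-\beta}m(1),\qquad0<r\le2.
\end{equation}
Let $r_1=2^{-1/\beta}$. For $r\ge r_1$ this is the Harnack inequality. For $r<r_1$, estimate (\ref{two}) and the inclusion $B_{20}^+\subset G$ give $u\ge c\,m(r)r^\beta\Psi$ on $\partial B_r\cap\R^n_+$. Since $\Psi\le1$ on $\partial B_1\cap\R^n_+$, comparison yields
\[
u\ge c\,m(r)r^\beta(\Psi-1)\quad\text{in }B_1^+\setminus B_r.
\]
At the point $r_1e_n$ we have $\Psi=2$. Thus $c\,m(r)r^\beta\le m(r_1)\le Cm(1)$, which is (\ref{back}).

Now apply Lemma \ref{had} with $X=x$. Here $\mathcal E_1[X]=\gamma p\,\mathcal S(G)$ and $\mathcal N_1[X]=\gamma q$, so
\[
\int_{\partial G}|x|^{-ap}|\nabla u|^p\,x\cdot\nu\,dS=0.
\]
On $\partial D\cap\{x_n>0\}$ we have $x\cdot\nu\ge0$ by convexity, and the integral of $x\cdot\nu$ over this set is $n|D|$. By Lemma \ref{loc}, this part contributes at least $c\,m(1)^p$. On the rest of the boundary $x\cdot\nu\,dS=(x'\cdot\nabla F_\delta-F_\delta)\,dx'$, which vanishes for $|x'|\ge2$. For $|x'|<2$, estimates (\ref{two}) and (\ref{back}) give $|x|^{-ap}|\nabla u|^p\le Cm(1)^p|x'|^{-n-\kappa}$. Dividing by $m(1)^p$, we obtain
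\[
c\le\int_{|x'|<2}\frac{|x'\cdot\nabla F_\delta-F_\delta|}{|x'|^{n+\kappa}}\,dx'\le\delta^\kappa\int_{|x'|<\delta}\frac{|x'\cdot\nabla F-F|}{|x'|^{n+\kappa}}\,dx'+O(\delta).
\]
This is false for small $\delta$.
\end{proof}

\section{Attainability of $\mathcal S(\R^n_+)$}
We use Lions' concentration-compactness method \cite{Lions} in the form found in \cite{Naz,U}. Let $u_k\ge0$ be a minimizing sequence in $G$ with $\mathcal N[u_k]=1$. Along a subsequence, $u_k\rightharpoonup u$ in $\mathcal D(G)$. Since $q<p^*$, the convergence is strong in $L_{q,\rm loc}(\R^n\setminus\{0\})$. We may also assume that, as measures on $\R^n\cup\{\infty\}$,
\[
|x|^{-bq}u_k^q\rightharpoonup|x|^{-bq}u^q+\mu_0\delta_0+\mu_\infty\delta_\infty,\qquad|x|^{-ap}|\nabla u_k|^p\rightharpoonup\mathcal M.
\]

\begin{lemma}\label{cc}
One of the following holds: $u$ is a normalized minimizer; or $\mu_\infty=1$; or $\mu_0=1$ and $\mathcal S(G)\ge\mathcal S_0:=\lim_{r\to0}\mathcal S(G\cap B_r)$.
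\end{lemma}
\begin{proof}
By lower semicontinuity, $\mathcal M\ge|x|^{-ap}|\nabla u|^p$. Put $\varphi_r=\varphi(|x|/r)$. Then
\[
\mathcal S(G\cap B_{3r})^{1/p}\,\mathcal N[\varphi_ru_k]^{1/q}\le\||x|^{-a}\varphi_r\nabla u_k\|_{L_p}+\||x|^{-a}u_k\nabla\varphi_r\|_{L_p}.
\]
As $k\to\infty$, the last term tends to $\||x|^{-a}u\nabla\varphi_r\|_{L_p}$. By (\ref{hardy}) this limit tends to zero both as $r\to0$ and as $r\to\infty$. Hence $\mathcal M(\{0\})\ge\mathcal S_0\mu_0^{p/q}$. The same argument with $1-\varphi_r$ gives $\mathcal M(\{\infty\})\ge\mathcal S(G)\mu_\infty^{p/q}$. Therefore
\[
\mathcal S(G)\ge\mathcal E[u]+\mathcal S_0\mu_0^{p/q}+\mathcal S(G)\mu_\infty^{p/q}\ge\mathcal S(G)\bigl(\mathcal N[u]^{p/q}+\mu_0^{p/q}+\mu_\infty^{p/q}\bigr).
\]
Since $\mathcal N[u]+\mu_0+\mu_\infty=1$ and $p<q$, one of these three numbers equals $1$. The first inequality then gives the assertion.
\end{proof}

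\begin{theorem}\label{half}
The constant $\mathcal S_+:=\mathcal S(\R^n_+)$ is attained.
\end{theorem}
\begin{proof}
Dilate each $u_k$ so that half of $\mathcal N[u_k]$ comes from $B_1$. Then $\mu_0,\mu_\infty\le1/2$, and Lemma \ref{cc} applies.
\end{proof}

For $a=0$ this theorem is contained in \cite{Naz}. From now on $U$ is a fixed normalized minimizer in $\R^n_+$, and $m,h,\sigma$ refer to $U$.

\begin{lemma}\label{decay}
For $|y|\ge1$ we have $U(y)\asymp y_n|y|^{-\beta-1}$. In particular, $h(r)\asymp r^{-\kappa}$ for $r\ge1$.
\end{lemma}
We prove this lemma in Sec.~7.

\section{Attainability of $\mathcal S(\Omega)$}
Let $\Omega$ be bounded, with $\Omega\cap B_{r_0}=\{x_n>F(x')\}\cap B_{r_0}$, where $F\in C^1$, $F(0)=0$ and $\nabla F(0)=0$. We assume nothing about the rest of $\partial\Omega$. Denote by $f(\rho)$ and $g(\rho)$ the mean values of
\[
F(x')\qquad\text{and}\qquad|\nabla F(x')|^2+F(x')^2/|x'|^2
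\]
over the sphere $|x'|=\rho$ in $\R^{n-1}$. As in \cite{DN,U}, we require \textbf{concavity on average} and a bound on oscillations:
\begin{equation}\label{osc}
f(\rho)\le0\ \text{ for small }\rho,\qquad \rho\,g(\rho)\le o(1)\,|f(\rho)|\ \text{ as }\rho\to0.
\end{equation}
In place of the regular variation assumed there, we impose the \textbf{divergence condition}
\begin{equation}\label{div}
\int_0^{r_0}\frac{|f(\rho)|}{\rho^{\kappa+2}}\,d\rho=\infty.
\end{equation}

\begin{theorem}\label{main}
Under (\ref{osc}) and (\ref{div}) we have $\mathcal S(\Omega)<\mathcal S_+$, and $\mathcal S(\Omega)$ is attained. In particular, (\ref{EL}) has a positive solution in $\mathcal D(\Omega)$.
\end{theorem}
\begin{proof}
The map $x\mapsto x-F(x')e_n$ sends $\Omega\cap B_r$ into $\R^n_+$. As $r\to0$, it changes $\mathcal E$ and $\mathcal N$ by factors $1+o(1)$. So $\mathcal S_0\ge\mathcal S_+$ in Lemma \ref{cc}. Also $\mu_\infty=0$, since $\Omega$ is bounded. Thus it suffices to prove the strict inequality.

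Let $\delta$ be small, $0<\eps<\delta/2$ and $R=\delta/\eps$. On $\overline{\R^n_+}\setminus\{0\}$ define
\[
X(y)=\frac{F(\eps y')}\eps\,\varphi\Bigl(\frac{|y'|}R\Bigr)\,\varphi\Bigl(\frac{y_n}{|y'|}\Bigr)e_n,\qquad\Theta=\mathrm{id}+X.
\]
The field $X$ vanishes for $y_n\ge2|y'|$ and for $|y'|\ge2R$, and it is of class $C^1$. On its support,
\begin{equation}\label{theta}
\vartheta_X(y)\le C\Bigl(|\nabla F(\eps y')|+\frac{|F(\eps y')|}{\eps|y'|}\Bigr)\le C\sup_{|x'|\le2\delta}|\nabla F|.
\end{equation}
For small $\delta$, therefore, $\Theta$ is increasing along vertical rays and bi-Lipschitz, and $|\Theta(y)|\asymp|y|$. It maps $B_R^+$ into $\eps^{-1}\Omega$.

For $O\in\mathrm O(n-1)$, the function $U_O(y)=U(Oy',y_n)$ is again a normalized minimizer, with the same $m$ and $h$. Our trial function is
\[
w=\bigl(U_O\,\varphi(2|y|/R)\bigr)\circ\Theta^{-1}\in\mathcal D(\eps^{-1}\Omega).
\]
In Sec.~8 we show that for a sufficiently small fixed $\delta$, and a suitable $O=O(\eps)$,
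\begin{equation}\label{key}
\mathcal I[w]\le\mathcal S_+-\eps^\kappa\Bigl(c\int_\eps^\delta\frac{|f(\rho)|}{\rho^{\kappa+2}}\,d\rho-C\delta^{-\kappa}\Bigr)
\end{equation}
for all small $\eps$. By (\ref{div}) the bracket is positive when $\eps$ is small. Hence $\mathcal S(\Omega)=\mathcal S(\eps^{-1}\Omega)<\mathcal S_+$.
\end{proof}

For $F\in C^2$ the mean curvature at the origin is $H(0)=\Delta F(0)/(n-1)$, so that it is positive for a ball.

\begin{corollary}\label{cor1}
If $F\in C^2$ and $H(0)<0$, then $\mathcal S(\Omega)$ is attained for all parameters in (\ref{par}).
\end{corollary}
\begin{proof}
Here $f(\rho)=\frac12H(0)\rho^2+o(\rho^2)$ and $g(\rho)=O(\rho^2)$, which gives (\ref{osc}). Condition (\ref{div}) holds because $\kappa>1$ by Lemma \ref{k1}.
\end{proof}

\begin{corollary}\label{cor2}
Let $F\in C^2$ satisfy $F\le0$, $F(0)=0$ and $|x'||\nabla F|\le K|F|$ for some $K$. Then $\mathcal S(\Omega)$ is attained for every bounded domain equal to $\{x_n>F(x')\}$ near the origin if and only if (\ref{div}) holds.
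\end{corollary}
\begin{proof}
We have $\rho\,g(\rho)\le(K^2+1)\rho^{-1}|f(\rho)|\max_{|x'|=\rho}|F|$, so (\ref{osc}) holds. If (\ref{div}) holds, apply Theorem \ref{main}. If it fails, then (\ref{conv}) holds, and Theorem \ref{non} applies.
\end{proof}

\begin{remark}
The sufficiency part of this proof uses only $F\in C^1$. The profile $F=-|x'|^\alpha$ is $C^2$ whenever $\alpha>\kappa+1$, because $\kappa>1$. So for $\alpha>1$ it forces a minimizer exactly when $\alpha\le\kappa+1$.
\end{remark}

\section{Estimates for $U$}
\begin{proof}[Proof of Lemma \ref{decay}]
By (\ref{two}) we have $U\asymp\Psi$ on each fixed hemisphere, and $LU\ge0$. Comparison gives $U\ge c\Psi$ for $|y|\ge1$.

For the upper bound we use concave functions of $\Psi$, as in the supersolution construction of \cite{DP}. If $\zeta\in C^2$ and $\zeta'>0$, then
\begin{equation}\label{chain}
L\zeta(\Psi)=-(p-1)\,\zeta'(\Psi)^{p-2}\zeta''(\Psi)\,|y|^{-ap}|\nabla\Psi|^p.
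\end{equation}

\emph{Step 1.} Put $\tau_0=\gamma/\beta\in(0,1)$ and fix $\tau\in(\tau_0,1)$. We claim that $U\le C(\tau)\Psi^\tau$ for large $|y|$.

For $\eta>0$ let $\zeta(t)=t^\tau+\eta t^{\tau_0}$. The quantities $t\zeta'$ and $-t^2\zeta''$ are comparable to $\zeta$, uniformly in $\eta$. Also $|\nabla\Psi|\ge\beta\Psi/|y|$. So (\ref{chain}) gives
\[
L\zeta(\Psi)\ge c_1|y|^{-(a+1)p}\zeta(\Psi)^{p-1},
\]
with $c_1>0$ independent of $\eta$. On the other hand, by (\ref{EL}) and Lemma \ref{loc} there is $R_1$ such that
\[
LU=\mathcal S_+\,(|y|^\gamma U)^{q-p}\,|y|^{-(a+1)p}U^{p-1}\le2^{1-p}c_1|y|^{-(a+1)p}U^{p-1}\qquad\text{for }|y|\ge R_1.
\]
Lemma \ref{loc} also gives $U\le Cy_n|y|^{-\gamma-1}\le C\Psi^{\tau_0}$. Hence the numbers
\[
K_\eta=\sup_{|y|\ge R_1}\frac U{\zeta(\Psi)},\qquad K_0=\sup_{|y|=R_1}\frac U{\Psi^\tau}
\]
are finite, and $LU\le L\bigl(\frac12K_\eta\zeta(\Psi)\bigr)$ for $|y|>R_1$. Since $U$ vanishes on the flat boundary and at infinity, comparison yields $K_\eta\le\max(K_\eta/2,K_0)$. Thus $K_\eta\le K_0$. Letting $\eta\to0$ proves the claim.

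\emph{Step 2.} Since $(\beta-\gamma)q>\kappa$, we can choose $\tau$ close to $1$ and a small $s\in(0,1)$ such that
\[
\beta\bigl(\tau(q-1)+1-s\bigr)-\gamma q\ge\kappa.
\]
Take $\zeta(t)=t-t^{1+s}$. Choose $R_2\ge R_1$ so large that $\zeta'(\Psi)\ge1/2$ for $|y|\ge R_2$. In this region, (\ref{chain}) and (\ref{kappa}) give
\[
L\zeta(\Psi)\ge c|y|^{-n-\kappa}\Psi^{s-1}.
\]
By Step 1, the bound $\Psi\le|y|^{-\beta}$ and the choice of $\tau$ and $s$,
\[
LU\le C|y|^{-n+\gamma q}\,\Psi^{\tau(q-1)}\le C|y|^{-n-\kappa}\Psi^{s-1}.
\]
On $|y|=R_2$ we have $U\le C\Psi\le2C\zeta(\Psi)$. Comparison with a large multiple of $\zeta(\Psi)$ gives $U\le C\Psi$ for $|y|\ge R_2$. For $1\le|y|\le R_2$ this follows from (\ref{two}).
\end{proof}

\section{Estimate of the quotient and derivation of (\ref{key})}
Introduce
\[
\mathcal A=\int_0^R\frac{|f(\eps\rho)|}{\eps}\,\frac{h(\rho)}{\rho^2}\,d\rho .
\]
This integral is finite, since $|f(\eps\rho)|\le\eps\rho$ and $\int h\,d\rho/\rho<\infty$. We treat in turn the cut-off, the quadratic remainder and the linear term. The first two estimates are uniform in $O$.

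\emph{1. The cut-off.} The functions $w$ and $U_O\circ\Theta^{-1}$ differ only on the image of $\{|y|>R/2\}$. By (\ref{two}) and Lemma \ref{decay}, their values of $\mathcal E$ and of $\mathcal N$ differ by at most
\[
C\int_{R/2}^\infty h(r)\,\frac{dr}r\le CR^{-\kappa}.
\]
Apply (\ref{taylor}) to $U_O$. The Cauchy--Schwarz inequality gives $|\mathcal E_1[X]|+|\mathcal N_1[X]|\le CZ^{1/2}$, and $Z$ is small by (\ref{theta}). For small $\delta$ and large $R$ we can therefore expand the quotient:
\begin{equation}\label{quot}
\mathcal I[w]=\mathcal S_++\mathcal P[X]+O(Z+R^{-\kappa}).
\end{equation}

\emph{2. The remainder.} On the support of $X$ we have $y_n\le2\rho$ and $\rho\le|y|\le3\rho$, where $\rho=|y'|$. So the density of $U_O$ is at most $Ch(\rho)\rho^{-n}$ there. Use (\ref{theta}) and integrate in $y_n$ and over the spheres $|y'|=\rho$. This gives
\[
Z\le C\int_0^{2R}g(\eps\rho)\,h(\rho)\,\frac{d\rho}\rho.
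\]
On $(0,R)$, condition (\ref{osc}) gives $g(\eps\rho)\le o_\delta(1)|f(\eps\rho)|/(\eps\rho)$, where $o_\delta(1)\to0$ as $\delta\to0$ uniformly in $\eps$. On $(R,2R)$ we use $g\le C$ and Lemma \ref{decay}. Hence
\begin{equation}\label{Z}
Z\le o_\delta(1)\,\mathcal A+CR^{-\kappa}.
\end{equation}

\emph{3. The linear term.} Lemma \ref{had} with $\nu=-e_n$ gives
\[
\mathcal P[X]=(p-1)\int_{\R^{n-1}}\frac{F(\eps y')}\eps\,\varphi\Bigl(\frac{|y'|}R\Bigr)\,|y'|^{-ap}\,|\nabla U(Oy',0)|^p\,dy'.
\]
We have not shown that $U$ is radial in $y'$, and we do not need this. Average instead over $O\in\mathrm O(n-1)$ with respect to the Haar measure. The average equals
\[
(p-1)\int_0^{2R}\frac{f(\eps\rho)}\eps\,\varphi\Bigl(\frac\rho R\Bigr)\Bigl(\int_{|y'|=\rho}\rho^{-ap}|\nabla U(y',0)|^p\,dS\Bigr)d\rho.
\]
The lower bound in (\ref{two}) gives $|\nabla U(y',0)|\ge c\,m(\rho)/\rho$. So the inner integral is at least $c\,h(\rho)\rho^{-2}$. Since $f\le0$, there is an $O$ for which
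\begin{equation}\label{lin}
\mathcal P[X]\le-c\,\mathcal A.
\end{equation}

Now fix $\delta$ so small that the term $o_\delta(1)\mathcal A$ from (\ref{Z}) is absorbed by half of the right-hand side of (\ref{lin}). Then (\ref{quot}) becomes
\[
\mathcal I[w]\le\mathcal S_+-c\,\mathcal A+C\eps^\kappa\delta^{-\kappa}.
\]
Finally, Lemma \ref{decay} yields
\[
\mathcal A\ge c\int_1^{\delta/\eps}\frac{|f(\eps\rho)|}{\eps\,\rho^{\kappa+2}}\,d\rho=c\,\eps^\kappa\int_\eps^\delta\frac{|f(\rho)|}{\rho^{\kappa+2}}\,d\rho.
\]
This proves (\ref{key}) and completes the proof of Theorem \ref{main}.

\end{document}
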